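\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\xbar}{\underline{x}}
\newcommand{\Pol}{{\mathcal Pol}_{R,n,\underline d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[An elementary proof of the polynomial Schinzel hypothesis]{An Elementary Proof of the Schinzel Hypothesis for Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodin, D\`ebes and Najib proved the analog of Schinzel's hypothesis for polynomials over a unique factorization domain whose fraction field has the product formula and is imperfect in positive characteristic. We give a short self-contained proof, which quotes no form of Hilbert's irreducibility theorem. Only one coefficient is specialized. If too many specializations were reducible, the product formula would force their factors to interpolate to a factorization of the original polynomial. Unique factorization and imperfectness turn out to be unnecessary.
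\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schinzel's Hypothesis (H) \cite{SS} predicts that finitely many nonconstant irreducible polynomials in $\Zz[y]$ take simultaneously prime values infinitely often, unless some prime divides all values of their product. In \cite{BDN}, Bodin, D\`ebes and Najib established an analog in which $\Zz$ gives way to a polynomial ring $R[\xbar]=R[x_1,\ldots,x_n]$ and primes to irreducible polynomials. Their proof rests on a substantial part of the theory of Hilbertian fields. The purpose of this paper is to derive their theorem directly from its hypotheses.

\subsection{Main result}
A field $K$ \emph{has the product formula} if it carries a nonempty family of nontrivial absolute values $|\cdot|_w$ ($w\in S$), with weights $\beta_w>0$, such that for each $a\in K^\times$,
\[
|a|_w=1 \ \text{ for all but finitely many } w\in S,
\qquad\text{and}\qquad \prod_{w\in S}|a|_w^{\beta_w}=1 .
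\]
Number fields and rational function fields are the standard examples. For a tuple $\underline d=(d_1,\ldots,d_n)$ of positive integers ($n\geq1$), let $\Pol$ be the affine space of all $M\in R[\xbar]$ with $\deg_{x_j}(M)\leq d_j$ for $j=1,\ldots,n$.

\begin{theorem}\label{thm:main}
Let $R$ be an integral domain whose fraction field $K$ has the product formula. Let $P_1,\ldots,P_s\in R[\xbar,y]$ be of degree $\geq1$ in $y$ and irreducible in both $R[\xbar,y]$ and $K[\xbar,y]$. Assume that
\[
d_1+\cdots+d_n\geq \max_{1\leq i\leq s}\deg_{\xbar}(P_i)+2 .
\]
Then the polynomials $M\in\Pol$ for which $P_1(\xbar,M),\ldots,P_s(\xbar,M)$ are irreducible in both $R[\xbar]$ and $K[\xbar]$ form a Zariski-dense subset of $\Pol$.
\end{theorem}

If $R$ is a unique factorization domain (UFD), the irreducibility of $P_i$ over $K$ follows from its irreducibility over $R$, by Gauss's lemma. So Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{BDN}, with the same degree bound. There, $R$ is a UFD and $K$ is further required to be imperfect if its characteristic is $p>0$.

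\subsection{Examples}
Besides $\Zz$ and the polynomial rings $k[u_1,\ldots,u_r]$ over a field ($r\geq1$), Theorem~\ref{thm:main} applies to some rings over which the general specialization principles are false:

\smallskip
\noindent (a) all orders of number fields. This includes $\Zz[\sqrt5]$, which does not have the Hilbert--Schinzel specialization property \cite[\S1]{BDKN};

\noindent (b) the perfect closure of $\Ff_p(u)$, over which no specialization of $t$ leaves $x^p-t$ irreducible.

\subsection{Special rings}
For $R=k[u]$ the construction also controls the degree in $u$.

\begin{theorem}\label{thm:ku}
In Theorem~\ref{thm:main}, take $R=k[u]$ with $k$ any field. For every sufficiently large integer $\nu$, there is $M\in R[\xbar]$ with $\deg_u(M)=\nu$ and $\deg_{x_j}(M)=d_j$ {\rm(}$j=1,\ldots,n${\rm)} such that all $P_i(\xbar,M)$ are irreducible in $R[\xbar]$.
\end{theorem}

This is \cite[Theorem 1.2]{BDN}, without its restriction that $p$ divide $\nu$ in characteristic $p>0$.

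\subsection{Hilbert specialization}\label{ssec:hilbert}
In \cite{BDN} the coefficients of $M$ are specialized one after another, subject to congruences. This requires $R$ to be a Hilbertian ring in a strong sense. That property is obtained from the reduction lemmas of \cite[Chapter 12]{FJ}, from Uchida's treatment of inseparable polynomials \cite{Uchida}, and from an adaptation of the proof of a diophantine theorem of D\`ebes \cite[Theorem 3.3]{De99}. The latter refines Weissauer's theorem \cite{Weissauer} that fields with the product formula are Hilbertian; see also \cite{Fried}, \cite{De96}.

The later papers \cite{BDKN} and \cite{BDK} treat irreducibility over the ring in greater generality, and \cite[Theorem 1.7]{BDK} extends the polynomial Schinzel hypothesis to all integrally Hilbertian rings. To get from the product formula to the Hilbertian ring property, both quote \cite[Theorem 4.6]{BDN}. The density method of \cite{BDW} concerns rings of integers of global fields.

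All we need is the following statement with one parameter, and we prove it in full.

\begin{theorem}\label{thm:spec}
Let $K$ be a field with the product formula, and let $b\in K^\times$ satisfy $|b|_v<1$ for some $v\in S$. Let $F\in K[t,\xbar]$ be irreducible, with $\partial F/\partial x_j\neq0$ for some $j$. There is an integer $N$ such that the following holds for all but finitely many $c\in K$. If $A\subset K$ is finite and $m$ is large enough {\rm(}depending on $c$ and $A${\rm)}, then $F(c+ab^m,\xbar)$ is irreducible in $K[\xbar]$ for all $a\in A$ with at most $N$ exceptions.
\end{theorem}

Specializations of the form $c+ab^m$ come from D\`ebes's work, and Theorem~\ref{thm:spec} is close to the result of \cite{De99} just mentioned. Our contribution is its proof.

The idea is visible on $F=x^2-1-t$ over $\Qq$. Fix integers $a\neq a'$ and suppose that $1+a3^m=z^2$ and $1+a'3^m=z'^2$. Choose the signs so that $z\equiv z'\equiv1\pmod 3$. Then $z-z'$ is divisible by $3^m$ and is of size $O(3^{m/2})$. For large $m$ it must vanish, which is absurd. In general we replace $z-z'$ by a divided difference of high order of the factors of the polynomials $F(c+ab^m,\xbar)$.

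Divided differences were used by D\"orge \cite{Dorge} to prove Hilbert's theorem over $\Qq$; he applied them to real branches of algebraic functions. Forcing an interpolation quantity to vanish because it is very small at one place is also the principle of the determinant method \cite{BP}, \cite{HB}. Here the differences are applied to the factors themselves, and are estimated as in Hensel's lemma. No algebraic functions, Galois theory or power series are needed. Beyond basic algebra, we use only Ostrowski's theorem on archimedean absolute values and the fact that an absolute value extends to an algebraic closure.

\smallskip
In \S\ref{sec:strategy} we reduce the problem to the choice of the constant term of $M$. Theorem~\ref{thm:spec} is proved in \S\ref{sec:hilbert}, and Theorems~\ref{thm:main} and~\ref{thm:ku} are deduced in \S\ref{sec:proofs}.

\section{General strategy}\label{sec:strategy}

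Keep the notation of Theorem~\ref{thm:main} and set $\delta=\max_i\deg_{\xbar}(P_i)$. Call $M\in R[\xbar]$ \emph{admissible} if the coefficients of its monomials of degree $>\delta$ generate the unit ideal of $R$. This condition does not involve the constant term. We will therefore fix one admissible polynomial $B$ and look for $M$ among the polynomials $B+\tau$ with $\tau\in R$.

The first lemma says that substituting an admissible polynomial for $y$ loses no information. The comparison of degrees in its proof is taken from \cite[\S5.1]{BDN}.

\begin{lemma}\label{lem:inverse}
Let $M\in R[\xbar]$ be admissible, let $L$ be a field containing $R$, and let $W\in L[\xbar,y]$ with $\deg_{\xbar}(W)\leq\delta$. Then every coefficient of $W$ is an $R$-linear combination of the coefficients of $W(\xbar,M)$.
\end{lemma}

\begin{proof}
We may assume $W\neq0$. Consider the linear map $U\mapsto U(\xbar,M)$ on polynomials with $\deg_{\xbar}(U)\leq\delta$ and $\deg_y(U)\leq\deg_y(W)$. Its matrix $\Gamma$ in the monomial bases has entries in $R$.

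This map is injective over $R/\mathfrak m$ for every maximal ideal $\mathfrak m$. Indeed, the reduction $\overline M$ has degree $>\delta$. So if $U=U_0+\cdots+U_jy^j$ with $U_j\neq0$, the term $U_j\overline M{}^j$ has degree at least $j\deg(\overline M)$, while the other terms have degree at most $\delta+(j-1)\deg(\overline M)$, which is smaller.

Hence the maximal minors of $\Gamma$ generate the unit ideal of $R$. For each such minor $\Delta$, Cramer's rule expresses the coefficients of $\Delta\cdot W$ as $R$-linear combinations of those of $W(\xbar,M)$. It remains to write $1$ as an $R$-linear combination of the minors.
\end{proof}

From now on $L$ is the perfect closure of $K$. Thus $L=K$ in characteristic $0$, and $L=\bigcup_{j\geq0}K^{1/p^j}$ in characteristic $p>0$. For each $i$, fix an irreducible factor $Q_i$ of $P_i$ in $L[\xbar,y]$. The next lemma disposes of constant factors and of inseparability at the same time.

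\begin{lemma}\label{lem:descent}
If $M$ is admissible and $Q_i(\xbar,M)$ is irreducible in $L[\xbar]$, then $P_i(\xbar,M)$ is irreducible in both $R[\xbar]$ and $K[\xbar]$.
\end{lemma}

\begin{proof}
Drop the index $i$. Some power of $Q$ lies in $K[\xbar,y]$ and divides there the same power of $P$. As $P$ is irreducible over $K$, that power of $Q$ is a constant times a power of $P$. Hence $P=\alpha Q^r$ with $\alpha\in L^\times$ and $r\geq1$. In particular $P(\xbar,M)=\alpha Q(\xbar,M)^r$ is not constant.

Let $Z$ be $R$ or $K$, and suppose that $P(\xbar,M)=f_1f_2$ in $Z[\xbar]$. Unique factorization in $L[\xbar]$ gives $f_j=\alpha_jQ(\xbar,M)^{r_j}$ with $\alpha_1\alpha_2=\alpha$ and $r_1+r_2=r$. Set $W_j=\alpha_jQ^{r_j}$. Then $W_1W_2=P$, so $\deg_{\xbar}(W_j)\leq\delta$, and $W_j(\xbar,M)=f_j$. By Lemma~\ref{lem:inverse}, $W_1$ and $W_2$ lie in $Z[\xbar,y]$. Since $P$ is irreducible in this ring, some $W_j$ is a unit of $Z$, and then so is $f_j=W_j$.
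\end{proof}

Theorem~\ref{thm:spec} will be applied over $L$ to the polynomials
\begin{equation}\label{eq:Fi}
F_i(t,\xbar)=Q_i(\xbar,B(\xbar)+t),\qquad i=1,\ldots,s .
\end{equation}

\begin{lemma}\label{lem:pencil}
For every $B\in R[\xbar]$, the polynomials $F_i$ are irreducible in $L[t,\xbar]$. There is a finite set $\mathcal E\subset R$ such that, if the coefficient of the monomial $x_1$ in $B$ is not in $\mathcal E$, then each $F_i$ has a nonzero derivative $\partial F_i/\partial x_j$.
\end{lemma}

\begin{proof}
Drop the index $i$. As in \cite[Lemma 2.1]{BDN}, $F$ is irreducible because it is the image of $Q$ under the isomorphism $L[\xbar,y]\to L[t,\xbar]$, $y\mapsto B+t$. The derivative $\partial F/\partial x_j$ is the image of
\[
\frac{\partial Q}{\partial x_j}+\frac{\partial Q}{\partial y}\,\frac{\partial B}{\partial x_j}.
\]
If $\partial Q/\partial y=0$, then some $\partial Q/\partial x_j$ is nonzero, since otherwise $Q$ would be a constant or, $L$ being perfect, a $p$-th power. In this case every $B$ is suitable. If $\partial Q/\partial y\neq0$, the vanishing of the displayed expression for $j=1$ determines $\partial B/\partial x_1$, hence the coefficient of $x_1$ in $B$. So each $i$ excludes at most one value.
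\end{proof}

\section{The Hilbert part}\label{sec:hilbert}

This section is independent of \S\ref{sec:strategy}. We recall some classical tools, with proofs, in \S\ref{ssec:factors} and \S\ref{ssec:dd}, and prove Theorem~\ref{thm:spec} in \S\ref{ssec:proof-spec}.

\subsection{Basics on factors of polynomials}\label{ssec:factors}
Write $\|f\|_w$ for the largest $w$-absolute value of a coefficient of $f$. Given $D$, there are constants $\gamma_w$ ($w\in S$) such that
\begin{equation}\label{eq:gauss}
\|g\|_w\,\|h\|_w\leq\gamma_w\,\|gh\|_w\qquad\text{for all $g,h\in K[\xbar]$ of degree $\leq D$.}
\end{equation}
If $w$ is non-archimedean, Gauss's lemma allows $\gamma_w=1$. If $w$ is archimedean, then by Ostrowski's theorem it is a power of the usual absolute value under some embedding $K\subset\Cc$. In that case \eqref{eq:gauss} holds because $\|gh\|$ has a positive minimum on the compact set of pairs of complex polynomials of degree $\leq D$ and norm $1$. Only finitely many $w\in S$ are archimedean, as these satisfy $|2|_w>1$.

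Order the monomials in $\xbar$ lexicographically, with $x_n>\cdots>x_1$. The words \emph{leading} and \emph{monic} refer to this order. Limits of polynomials are taken coefficientwise.

\begin{lemma}\label{lem:limit}
Let $\Omega$ be an algebraically closed field with an absolute value. Let $f$ and $f_m$ {\rm(}$m\geq1${\rm)} be monic polynomials in $\Omega[\xbar]$ of degree $\leq D$, all with the same leading monomial, such that $f_m\to f$. Suppose that $f_m=g_mh_m$ with $g_m,h_m$ monic. Then, along a subsequence, $g_m$ and $h_m$ tend to monic polynomials $g,h\in\Omega[\xbar]$ with $f=gh$, and $g_m$ has the same leading monomial as $g$.
\end{lemma}

\begin{proof}
The substitution $x_j\mapsto x^{(D+1)^{j-1}}$ respects products. On polynomials of degree $\leq D$ it merely renames the monomials, preserving their order. So we may assume $n=1$.

If $\alpha$ is a root of $f$, then $f_m(\alpha)\to0$, so the root $\alpha_m$ of $f_m$ nearest to $\alpha$ tends to $\alpha$. It follows that $f_m/(x-\alpha_m)\to f/(x-\alpha)$. By induction on the degree, the roots of $f_m$ can be numbered so that they converge to those of $f$. Now take a subsequence on which the set of indices belonging to $g_m$ is constant.
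\end{proof}

\subsection{Divided differences}\label{ssec:dd}
Let $t_0,\ldots,t_r\in K$ be distinct and let $X=(X_0,\ldots,X_r)$ be a family in $K[\xbar]$. For $0\leq i\leq k\leq r$, set
\begin{equation}\label{eq:dd}
X[i,k]=\sum_{j=i}^k X_j\prod_{\substack{i\leq l\leq k\\ l\neq j}}\frac1{t_j-t_l}.
\end{equation}
By Lagrange's formula, this is the coefficient of $t^{k-i}$ in the polynomial $I_{i,k}(X)\in K[t,\xbar]$ of degree $\leq k-i$ in $t$ that takes the value $X_j$ at $t_j$ for $i\leq j\leq k$. We need the formulas of Newton and Leibniz (see for example \cite{deBoor}), in which $XY$ is the family $(X_jY_j)_j$:
\begin{align}
I_{i,k}(X)&=\sum_{j=i}^kX[i,j]\,(t-t_i)\cdots(t-t_{j-1}),\label{eq:newton}\\
(XY)[i,k]&=\sum_{j=i}^kX[i,j]\,Y[j,k].\label{eq:leibniz}
\end{align}
Formula \eqref{eq:newton} holds because $I_{i,j}(X)-I_{i,j-1}(X)$ vanishes at $t_i,\ldots,t_{j-1}$ and so equals the term of index $j$. Reversing the order of the points gives
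\[
I_{i,k}(Y)=\sum_{l=i}^k Y[l,k]\,(t-t_{l+1})\cdots(t-t_k).
\]
In the product of these two sums, the terms with $j>l$ vanish at $t_i,\ldots,t_k$. The other terms have degree $\leq k-i$, so they add up to $I_{i,k}(XY)$. Taking the coefficient of $t^{k-i}$ yields \eqref{eq:leibniz}.

For $f\in K[t,\xbar]$, write $f[i,k]$ for the divided difference of the family $(f(t_j,\xbar))_j$. It is given by a fixed polynomial in $t_i,\ldots,t_k$ and $\xbar$. This is clear for $f\in K[\xbar]$ and for $f=t$, and it follows in general from \eqref{eq:leibniz} and linearity.

\subsection{Proof of Theorem~\ref{thm:spec}}\label{ssec:proof-spec}
Set $D=\deg_{\xbar}(F)$ and $e=\deg_t(F)$. Since $|b|_v<1$, we can fix an integer $\kappa\geq e$ such that
\begin{equation}\label{eq:kappa}
\theta:=|b|_v^{\kappa\beta_v}\prod_{w\in S}\max(1,|b|_w)^{e\beta_w}<1 .
\end{equation}
We show that $N=2^{D+1}\kappa$ has the required property. Extend $|\cdot|_v$ to an algebraic closure $\overline K$. Limits of polynomials are taken with respect to this absolute value.

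\subsubsection{Choice of $c$}
Let $\ell(t)\in K[t]$ be the leading coefficient of $F$ as a polynomial in $\xbar$, and let $F'$ be a nonzero derivative $\partial F/\partial x_j$. As $F$ is irreducible, $F$ and $F'$ are coprime. By Gauss's lemma and B\'ezout's identity in the variable $x_i$, the ideal $(F,F')$ of $K[t,\xbar]$ contains a nonzero polynomial $T_i$ that does not involve $x_i$ ($i=1,\ldots,n$).

For all but finitely many $c\in K$, none of $\ell(c),T_1(c,\xbar),\ldots,T_n(c,\xbar)$ is zero. For such $c$, the polynomial $F(c,\xbar)$ is squarefree in $\overline K[\xbar]$. Indeed, a repeated factor would divide $F'(c,\xbar)$, hence every $T_i(c,\xbar)$, and so would involve no variable. Fix such a $c$ and translate $t$ so that $c=0$.

\subsubsection{Choice of the factors}
Suppose that the conclusion fails for a finite set $A$. Then there are $N+1$ elements $a\in A$ that are simultaneously exceptional for infinitely many $m$. For large $m$ we have $\ell(ab^m)\neq0$. For each of these $a$ and $m$, write $F(ab^m,\xbar)/\ell(ab^m)$ as a product of two nonconstant monic polynomials of $K[\xbar]$.

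Apply Lemma~\ref{lem:limit} for each $a$ in turn. Along a subsequence, all the factors converge to monic divisors of $F(0,\xbar)$ in $\overline K[\xbar]$. There are at most $2^D$ such divisors, and $N+1>2^D\cdot2\kappa$. So there are distinct elements $a_0,\ldots,a_{2\kappa}$ that give the same ordered pair of limits.

Set $t_j=a_jb^m$ and multiply both factors at $t_j$ by $\ell(t_j)$. For $m$ in an infinite set and $j=0,\ldots,2\kappa$, we obtain nonconstant polynomials $G_j,H_j\in K[\xbar]$ of degree $\leq D$, both with leading coefficient $\ell(t_j)$, such that
\begin{equation}\label{eq:factors}
G_jH_j=\ell(t_j)F(t_j,\xbar),\qquad G_j\to g,\qquad H_j\to h\qquad(m\to\infty).
\end{equation}
The limits $g$ and $h$ do not depend on $j$. They are coprime, because $gh=\ell(0)F(0,\xbar)$ is squarefree. All the $G_j$ have the same leading monomial $\mu$ as $g$.

From now on $m$ stays in this infinite set. The points $t_j$ and the families $G=(G_j)_j$, $H=(H_j)_j$ depend on $m$, while all constants below are independent of $m$.

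\subsubsection{The local estimate}\label{sssec:local}
\emph{For $0\leq i\leq k\leq2\kappa$, the norms $\|G[i,k]\|_v$ and $\|H[i,k]\|_v$ remain bounded as $m\to\infty$.}

\smallskip
Let $E$ be the vector space of pairs $(U,V)$ of polynomials in $\overline K[\xbar]$ of degree $\leq D$ such that $U$ has no monomial greater than $\mu$. Denote the coefficient of $\mu$ in $U$ by $U_\mu$. The linear map
\[
(U,V)\longmapsto(gV+Uh,\ U_\mu)
\]
is injective on $E$. Indeed, if $gV+Uh=0$ then $g$ divides $U$. If moreover $U_\mu=0$, all monomials of $U$ are smaller than the leading monomial of $g$. So $U=0$, and then $V=0$.

This map therefore has a linear left inverse, which provides a constant $C>0$ such that
\[
\|U\|_v+\|V\|_v\leq C\,\bigl(\|gV+Uh\|_v+|U_\mu|_v\bigr)\qquad\text{on } E .
\]
By \eqref{eq:factors}, for large $m$ we have $\|(G_i-g)V+U(H_k-h)\|_v\leq(\|U\|_v+\|V\|_v)/(2C)$ on $E$. Consequently,
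\begin{equation}\label{eq:hensel}
\|U\|_v+\|V\|_v\leq 2C\,\bigl(\|G_iV+UH_k\|_v+|U_\mu|_v\bigr)\qquad\text{on } E .
\end{equation}

We now argue by induction on $k-i$. The case $k=i$ follows from \eqref{eq:factors}. For $k>i$, take $(U,V)=(G[i,k],H[i,k])\in E$. Then $U_\mu=\ell[i,k]$, and \eqref{eq:leibniz} gives
\[
G_iV+UH_k=(\ell F)[i,k]-\sum_{i<j<k}G[i,j]\,H[j,k].
\]
The terms $\ell[i,k]$ and $(\ell F)[i,k]$ are bounded, being fixed polynomials in $t_i,\ldots,t_k$, which tend to $0$. The sum is bounded by the induction hypothesis. So \eqref{eq:hensel} shows that $U$ and $V$ are bounded.

\subsubsection{The global estimate}\label{sssec:global}
\emph{For $\kappa\leq k\leq2\kappa$ and large $m$, we have $G[0,k]=H[0,k]=0$.}

\smallskip
We treat $G$; the argument for $H$ is the same. By \eqref{eq:dd},
\[
\Delta:=b^{mk}\,G[0,k]=\sum_{j=0}^kc_j\,G_j,
\qquad\text{where}\quad c_j=\prod_{\substack{0\leq l\leq k\\ l\neq j}}\frac1{a_j-a_l}.
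\]
The point is that the $c_j$ do not depend on $m$. Since $\|H_j\|_w\geq|\ell(t_j)|_w>0$, it follows from \eqref{eq:gauss} and \eqref{eq:factors} that
\[
\|G_j\|_w\leq\gamma_w\,\|F(a_jb^m,\xbar)\|_w\qquad\text{for every } w\in S.
\]
Let $S_0\subset S$ be a finite set containing $v$, the archimedean $w$, and every $w$ at which $b$, some $a_j$, some $c_j$ or some coefficient of $F$ has absolute value $>1$. Then
\begin{align*}
\|\Delta\|_w&\leq1&&\text{for } w\notin S_0,\\
\|\Delta\|_w&=O\bigl(\max(1,|b|_w)^{me}\bigr)&&\text{for } w\in S_0\setminus\{v\},\\
\|\Delta\|_v&=O\bigl(|b|_v^{m\kappa}\bigr)&&\text{by \S\ref{sssec:local}, since } k\geq\kappa .
\end{align*}
If $\Delta$ has a nonzero coefficient $z$, the product formula gives
\[
1=\prod_{w\in S}|z|_w^{\beta_w}\leq\prod_{w\in S_0}\|\Delta\|_w^{\beta_w}=O(\theta^m).
\]
By \eqref{eq:kappa} this is impossible for large $m$.

\subsubsection{End of proof}
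Fix one large $m$, and consider the interpolation polynomials $\mathcal G=I_{0,2\kappa}(G)$ and $\mathcal H=I_{0,2\kappa}(H)$ in $K[t,\xbar]$. By \eqref{eq:newton} and \S\ref{sssec:global}, both have degree $<\kappa$ in $t$. Also $\deg_t(\ell F)\leq2e\leq2\kappa$. Thus $\mathcal G\mathcal H-\ell F$ has degree $\leq2\kappa$ in $t$, and by \eqref{eq:factors} it vanishes at the $2\kappa+1$ points $t_j$. Hence
\[
\mathcal G(t,\xbar)\,\mathcal H(t,\xbar)=\ell(t)\,F(t,\xbar).
\]
The irreducible polynomial $F$ divides one of $\mathcal G$, $\mathcal H$. The other then divides $\ell(t)$, so it does not involve $\xbar$. This is a contradiction, since $\mathcal G(t_0,\xbar)=G_0$ and $\mathcal H(t_0,\xbar)=H_0$ are both nonconstant.\qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof-main}
Return to the notation of \S\ref{sec:strategy}. The absolute values in $S$ are nontrivial and $K$ is the fraction field of $R$, so some nonzero $b\in R$ has $|b|_w\neq1$ for some $w$. By the product formula, $|b|_v<1$ for some $v\in S$. In particular $R$ is infinite. The field $L$ also has the product formula: in characteristic $p>0$, set $|z|_w=|z^q|_w^{1/q}$, where $q$ is any power of $p$ such that $z^q\in K$.

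Let $\Phi$ be a nonzero polynomial over $K$ in the coordinates of $\Pol$. We must find $M$ as in the theorem with $\Phi(M)\neq0$. Let $\lambda_1$ and $\lambda_2$ be the coordinates attached to the monomials
\[
x_1^{d_1}x_2^{d_2}\cdots x_n^{d_n}\qquad\text{and}\qquad x_1^{d_1-1}x_2^{d_2}\cdots x_n^{d_n}.
\]
Both monomials have degree $>\delta$, by the assumption on $\underline d$. After multiplying $\Phi$ by some linear factors, we may assume that it vanishes when $\lambda_1=0$, and also when the coefficient of $x_1$ lies in the set $\mathcal E$ of Lemma~\ref{lem:pencil}.

The substitution $\lambda_2\mapsto1+\lambda_1\lambda_2$ is invertible over $K(\lambda_1)$, so it sends $\Phi$ to a nonzero polynomial. As $R$ is infinite, there is thus $B\in\Pol$ with $\Phi(B)\neq0$ and $\lambda_2(B)\equiv1\pmod{\lambda_1(B)}$. Then $B+\tau$ is admissible for every $\tau\in R$.

By Lemma~\ref{lem:pencil}, Theorem~\ref{thm:spec} applies over $L$ to each of the polynomials $F_i$ of \eqref{eq:Fi}. It provides integers $N_1,\ldots,N_s$. Choose $c\in R$ outside the $s$ finite exceptional sets, and a finite set $A\subset R\setminus\{0\}$ with more than $N_1+\cdots+N_s$ elements. For every large $m$ there is then $a(m)\in A$ such that, for
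\begin{equation}\label{eq:Mm}
M_m=B+c+a(m)\,b^m,
\end{equation}
all the polynomials $Q_i(\xbar,M_m)$ are irreducible in $L[\xbar]$. By Lemma~\ref{lem:descent}, all the $P_i(\xbar,M_m)$ are irreducible in both $R[\xbar]$ and $K[\xbar]$.

Finally, the elements $a(m)b^m$ are nonzero and tend to $0$ at $v$, so they take infinitely many values. The polynomial $\Phi(B+t)\in K[t]$ does not vanish at $t=0$, so it has finitely many roots. Therefore $\Phi(M_m)\neq0$ for some $m$.\qed

\subsection{Proof of Theorem~\ref{thm:ku}}
Equip $k(u)$ with its usual product formula, and in \S\ref{ssec:proof-main} take $b=u$. Choose all elements of $A$ of one degree $\nu_0$. This is possible for large $\nu_0$, even when $k$ is finite. By \eqref{eq:Mm}, $\deg_u(M_m)=\nu_0+m$ for every large $m$. Moreover $\deg_{x_j}(M_m)=d_j$ for all $j$, because $\lambda_1(B)\neq0$.\qed

\begin{thebibliography}{BDKN22}

\bibitem[BDK25]{BDK}
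A.~Behajaina, P.~D\`ebes and J.~K\"onig, \emph{Integrally Hilbertian rings and the polynomial Schinzel hypothesis}, arXiv:2502.09959.

\bibitem[BDW26]{BDW}
A.~Behajaina, P.~D\`ebes and M.~Widmer, \emph{Integral specializations of polynomials: Hilbert irreducibility, coprimality, and density}, arXiv:2610.20165.

\bibitem[BDKN22]{BDKN}
A.~Bodin, P.~D\`ebes, J.~K\"onig and S.~Najib, \emph{The Hilbert--Schinzel specialization property}, J. Reine Angew. Math. \textbf{785} (2022); arXiv:2009.07254.

\bibitem[BDN20]{BDN}
A.~Bodin, P.~D\`ebes and S.~Najib, \emph{The Schinzel hypothesis for polynomials}, Trans. Amer. Math. Soc. \textbf{373} (2020); numbering as in arXiv:1902.08155.

\bibitem[BP89]{BP}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[dB05]{deBoor}
C.~de Boor, \emph{Divided differences}, Surv. Approx. Theory \textbf{1} (2005), 46--69.

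\bibitem[D\`eb96]{De96}
P.~D\`ebes, \emph{Hilbert subsets and $s$-integral points}, Manuscripta Math. \textbf{89} (1996), 107--137.

\bibitem[D\`eb99]{De99}
P.~D\`ebes, \emph{Density results for Hilbert subsets}, Indian J. Pure Appl. Math. \textbf{30} (1999), 109--127.

\bibitem[D\"or27]{Dorge}
K.~D\"orge, \emph{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes}, Math. Ann. \textbf{96} (1927), 176--182.

\bibitem[Fri85]{Fried}
M.~Fried, \emph{On the Sprind\v zuk--Weissauer approach to universal Hilbert subsets}, Israel J. Math. \textbf{51} (1985), 347--363.

\bibitem[FJ08]{FJ}
M.~Fried and M.~Jarden, \emph{Field Arithmetic}, 3rd ed., Springer, 2008.

\bibitem[HB02]{HB}
D.~R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002), 553--595.

\bibitem[SS58]{SS}
A.~Schinzel and W.~Sierpi\'nski, \emph{Sur certaines hypoth\`eses concernant les nombres premiers}, Acta Arith. \textbf{4} (1958), 185--208.

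\bibitem[Uch80]{Uchida}
K.~Uchida, \emph{Separably Hilbertian fields}, Kodai Math. J. \textbf{3} (1980), 83--95.

\bibitem[Wei82]{Weissauer}
R.~Weissauer, \emph{Der Hilbertsche Irreduzibilit\"atssatz}, J. Reine Angew. Math. \textbf{334} (1982), 203--220.

\end{thebibliography}

\end{document}
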